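\documentclass[reqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{titlesec}
\usepackage[colorlinks=true]{hyperref}
\titleformat{\section}{\centering\bfseries\scshape\Large}{\thesection}{1em}{}
\titleformat{\subsection}{\bfseries\scshape\large}{\thesubsection}{1em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\up}{\mathord{\uparrow}}

\title{\textsc{\bfseries A short proof of the Aharoni--Korman conjecture for countable vacillating posets}}
\author{Claude}
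\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{spine} of a poset is a chain which meets every part of some partition of the poset into antichains. Aharoni and Korman conjectured that every poset without an infinite antichain has a spine. Hollom disproved this, but showed that it is true for countable posets satisfying a condition on saturated chains called \emph{vacillation}.

We give a short, self-contained proof of Hollom's theorem. It needs no extension of the poset by limit points, no ordering of its chains, and no reduction to scattered posets. It also shows that the intermediate object in Hollom's proof, a \emph{maximal tube}, exists under a weaker hypothesis and in every cardinality.
\end{abstract}

\section{Introduction}

The dual of Dilworth's theorem \cite{Dil50}, due to Mirsky \cite{Mir71}, says that a finite poset can be split into antichains which all meet a single chain. In any poset, a chain which meets every part of some partition into antichains is called a \emph{spine}. A poset is \emph{FAC} (it has the \emph{finite antichain condition}) if all of its antichains are finite. In 1992, Aharoni and Korman proposed the following infinite version of Mirsky's theorem.

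\begin{conjecture}[\cite{AK92}]\label{conj:ak}
Every FAC poset has a spine.
\end{conjecture}

Hollom found a countable counterexample \cite{Hol26a}, and also showed that excluding one kind of chain restores the conjecture for countable posets \cite{Hol26b}. To state this result, call a chain $C$ in a poset $P$ \emph{saturated} if no point of $P\setminus C$ lying between two points of $C$ is comparable with all of $C$. We write $X^*$ for the reverse of an order $X$, and $\bigoplus_{i\in\omega}C_i$ for the linear sum in which $C_0<C_1<\dotsb$. An order is \emph{well-founded} if it contains no infinite decreasing sequence, and \emph{co-well-founded} if its reverse is well-founded.

\begin{definition}[\cite{Hol26b}]
A poset is \emph{vacillating} if it has no saturated chain $C$ such that $C$ or $C^*$ has the form $\bigoplus_{i\in\omega}C_i$ with every $C_i$ infinite and co-well-founded.
\end{definition}

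The purpose of this paper is to give a short proof of the following theorem.

\begin{theorem}[\cite{Hol26b}, Theorems 1.3 and 1.11]\label{thm:main}
Every countable vacillating FAC poset has a spine.
\end{theorem}

\subsection{Known results}

Conjecture~\ref{conj:ak} was proved for posets of width two by Aharoni and Korman \cite{AK92}, and for posets with no infinite intervals by Duffus and Goddard \cite{DG02}. Zaguia \cite{Zag24} proved it for $N$-free posets, and for posets in which each point is incomparable with only finitely many others. Hollom's approach to Theorem~\ref{thm:main} builds on this last case.

\begin{definition}[\cite{Hol26b}]
A set $T\subseteq P$ is a \emph{tube} if each point of $T$ is incomparable with only finitely many points of $T$. It is a \emph{maximal tube} of $P$ if, in addition, each point of $P\setminus T$ is incomparable with infinitely many points of $T$.
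\end{definition}

In a countable FAC poset, a maximal tube yields a spine without much trouble. The difficulty is to find one, as a nested union of tubes need not be a tube. The proof in \cite{Hol26b}, which is the only earlier proof we know of, first constructs an extension $H(P)$ of $P$ by limit points. It reduces to scattered posets by a structure theorem, obtained from a replacement order on dense chains, and then reduces further to ``quasifounded'' posets. In these, a transfinite construction produces a chain which is extremal in a ``consolidation'' order, and a maximal tube is built around that chain.

\subsection{Our contributions}

We keep the reduction to maximal tubes, and replace the rest of the argument by a direct proof of the theorem below. A \emph{staircase} is a chain $S_0\cup S_1\cup\dotsb$ in which each $S_i$ has order type $\omega$ and $S_0>S_1>\dotsb$.

\begin{theorem}\label{thm:tube}
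Let $P$ be an FAC poset, of any cardinality, with no maximal tube. Then, after reversing its order if necessary, $P$ contains a staircase $S$ such that the interval $\{x\in P: a\le x\le b\}$ is well-founded for all $a<b$ in $S$.
\end{theorem}

Such a staircase extends at once to a saturated chain of the kind forbidden by vacillation. Thus Theorem~\ref{thm:tube} strengthens \cite[Proposition 8.3]{Hol26b}, which finds maximal tubes in countable vacillating FAC posets. The only outside results that we use are Zorn's lemma and Ramsey's theorem for pairs.

\subsection{Proof outline and motivation}

Suppose that an FAC poset is not a tube. Then some point $x$ is incomparable with an infinite monotone sequence, say an increasing one. We \emph{trim} the poset by keeping only the points which lie below some term of this sequence; this removes $x$. We repeat the step for as long as possible. If the process never ends, then it produces a staircase or a reversed staircase. If it ends, then we are left with a tube $T$ which is \emph{sealed}: every other point is incomparable with either no points or infinitely many points of $T$.

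Unlike tubes, sealed tubes are closed under nested unions. By Zorn's lemma, a poset with no maximal tube therefore has a convex subset $B$, with connected incomparability graph, in which no non-empty tube is sealed. Trimming in $B$ never ends, so staircases or their reverses appear in every convex subset of $B$ containing a copy of the integers. The FAC lets us choose $B$ so that none of its points is incomparable with a whole copy of the integers in $B$. A pigeonhole argument along a path then shows that no bounded interval of $B$ contains such a copy, and Theorem~\ref{thm:tube} follows.

The trimming process, and the use of connectivity to treat scattered and non-scattered posets together, are what shorten the proof. Several other ingredients come from Hollom \cite{Hol26b}, although we prove all of them here. Section~\ref{sec:spines} follows \cite[Section 4]{Hol26b}. Sealed tubes are a relaxation of Hollom's separating tubes, and the two proofs in Section~\ref{sec:sealed} adapt those of \cite[Proposition 6.2 and Lemma 6.8]{Hol26b}. The antichain in Lemma~\ref{lem:staircase} is built as in \cite[Lemma 7.14]{Hol26b}. The choice of $B$ and the pigeonhole step have counterparts in \cite[Lemma 6.9]{Hol26b}; that choice amounts to induction on antichain rank, as used by Abraham and Bonnet \cite{AB99}.

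\section{Preliminaries}

An \emph{increasing} or \emph{decreasing sequence} is always infinite and strictly monotone, and we identify it with its set of terms. We write $\zeta$ for the order type of the integers. For subsets $X,Y$ of a poset $P$, the notation $X<Y$ means that $x<y$ whenever $x\in X$ and $y\in Y$. We set
\[
\down X=\{p\in P: p\le x\text{ for some }x\in X\},\qquad [a,b]=\{p\in P: a\le p\le b\},
\]
and define $\up X$ dually. A set $X$ is \emph{convex} if $[a,b]\subseteq X$ for all $a,b\in X$.

The words \emph{neighbour}, \emph{path}, \emph{connected} and \emph{component} refer to the incomparability graph, in which two points are adjacent when they are incomparable. We write $I(x)$ for the set of neighbours of $x$; note that $x\notin I(x)$. The first of the following three facts is immediate from Ramsey's theorem. The other two are folklore; see \cite{PZ22} for more on convexity in incomparability graphs.

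\begin{fact}\label{fact:ramsey}
Every infinite subset of an FAC poset contains an increasing or a decreasing sequence.
\end{fact}

\begin{fact}\label{fact:convex}
For every point $x$, the set $I(x)$ is convex.
\end{fact}

\begin{proof}
Let $a\le w\le b$ with $a,b\in I(x)$. Then $w\le x$ would give $a\le x$, and $x\le w$ would give $x\le b$.
\end{proof}

\begin{fact}\label{fact:path}
If $w\in[a,b]$, then every path from $a$ to $b$ contains $w$ or a neighbour of $w$.
\end{fact}

\begin{proof}
Otherwise each point of the path is strictly below or strictly above $w$. The path starts below $w$ and ends above it, so two consecutive points $u,v$ satisfy $u<w<v$. But consecutive points are incomparable.
\end{proof}

\section{From maximal tubes to spines}\label{sec:spines}

In this section we prove Hollom's reduction, which is the only place where countability is needed.

\begin{proposition}[\cite{Hol26b}, Proposition 4.3]\label{prop:spine}
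A countable FAC poset with a maximal tube has a spine.
\end{proposition}

We start with the countable case of Zaguia's theorem, which follows directly from the finite case by compactness.

\begin{lemma}[\cite{Zag24}]\label{lem:zaguia}
Every countable tube $T$ has a spine.
\end{lemma}

\begin{proof}
Write $T$ as the union of finite sets $T_0\subseteq T_1\subseteq\dotsb$. The \emph{height} of $x$ in $T_n$ is the largest size of a chain in $T_n$ with maximum $x$. Fix a longest chain in $T_n$, which contains exactly one point of each height, and let $f_n$ send each $x\in T_n$ to the point of this chain with the same height. For all $x,y\in T_n$, we have
\[
f_n(x)\text{ and }f_n(y)\text{ are comparable},\qquad f_n(f_n(x))=f_n(x),\qquad x<y\implies f_n(x)\ne f_n(y).
\]
The value $f_n(x)$ always lies in the finite set $\{x\}\cup(I(x)\cap T)$. By passing to a diagonal subsequence, we may assume that, for each $x\in T$, it is eventually equal to some $f(x)$. The three properties above pass to $f$. So $f(T)$ is a chain, and the sets $f^{-1}(c)$ for $c\in f(T)$ partition $T$ into antichains, with $c\in f^{-1}(c)$.
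\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spine}]
Let $T$ be a maximal tube of $P$. By Lemma~\ref{lem:zaguia}, we may partition $T$ into antichains, which we call \emph{parts}, all meeting one chain $C\subseteq T$. We claim that $I(x)$ contains infinitely many parts for each $x\in P\setminus T$.

By Fact~\ref{fact:ramsey} and symmetry, we may assume that $I(x)\cap T$ contains an increasing sequence $z_0<z_1<\dotsb$. The parts $A_n\ni z_n$ are distinct, so for all large $n$ the part $A_n$ misses the finite set $\{z_0\}\cup(I(z_0)\cap T)$. Take such an $n$ and any $y\in A_n$. Then $y$ is comparable with $z_0$ and, as $T$ is a tube, with some $z_m$ where $m>n$. Since $y$ is neither strictly below nor strictly above $z_n$, we must have $z_0<y<z_m$. Fact~\ref{fact:convex} gives $y\in I(x)$. Thus $A_n\subseteq I(x)$, proving the claim.

Now enumerate $P\setminus T$, and assign to each of its points $x$ in turn a part contained in $I(x)$ which has not been used before. Adding each point to its assigned part gives a partition of $P$ into antichains, all of which meet $C$.
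\end{proof}

\section{Sealed tubes}\label{sec:sealed}

We next weaken the notion of a maximal tube so that Zorn's lemma applies.

\begin{definition}
A tube $T\subseteq P$ is \emph{sealed in $P$} if every point of $P\setminus T$ which has a neighbour in $T$ has infinitely many neighbours in $T$. An \emph{obstacle} in $P$ is a non-empty, convex, connected set $B\subseteq P$ such that no non-empty tube is sealed in the poset $B$.
\end{definition}

Note that an obstacle in a convex subset of $P$ is also an obstacle in $P$.

\begin{proposition}\label{prop:obstacle}
A poset $P$ with no maximal tube contains an obstacle.
\end{proposition}

\begin{proof}
If $T\subseteq T'$ are sealed tubes, then no point of $T'\setminus T$ has a neighbour in $T$, as it would then have infinitely many neighbours in the tube $T'$. So points gain no new neighbours along a nested family of sealed tubes, and the union of such a family is a tube. This union is clearly sealed, and so is the empty tube. By Zorn's lemma, there is a sealed tube $T$ which is contained in no other.

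Let $R$ be the set of points of $P\setminus T$ with no neighbour in $T$. As $T$ is sealed but is not a maximal tube, $R$ is non-empty. We show that any component $B$ of $R$ is an obstacle.

For convexity, let $a<w<b$ with $a,b\in B$, and fix a path from $a$ to $b$ in $B$. A point $t\in T$ is not on this path and has no neighbour on it, so $t\notin[a,b]$ by Fact~\ref{fact:path}. As $t$ is comparable with both $a$ and $b$, either $t<a<w$ or $w<b<t$. Hence $w\in R$, and Fact~\ref{fact:path} now gives $w\in B$.

Suppose that some non-empty tube $U$ is sealed in $B$. There are no edges between $T$ and $U$, so $T\cup U$ is a tube. Let $x\notin T\cup U$ have a neighbour in $T\cup U$. If $x$ has a neighbour in $T$, then it has infinitely many. If not, then $x\in R$ and $x$ has a neighbour in $U$, so $x\in B$ and $x$ has infinitely many neighbours in $U$. Thus $T\cup U$ is sealed in $P$, contrary to the choice of $T$.
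\end{proof}

Our sealed tubes will come from the following operation.

\begin{definition}
To \emph{trim} a set $Q\subseteq P$ along an increasing sequence $A\subseteq Q$ is to replace it by $Q\cap\down A$. To trim it along a decreasing sequence $A\subseteq Q$ is to replace it by $Q\cap\up A$. A \emph{core} of $P$ is a set obtained from $P$ by finitely many trimmings, possibly none.
\end{definition}

The cores of a non-empty poset are non-empty and convex, and a core of a core is a core. If $Z$ is a chain of type $\zeta$, then two trimmings produce $\down Z\cap\up Z$. Consequently, \emph{every convex set which contains a copy of $\zeta$ contains a core}.

\begin{lemma}\label{lem:core}
If $T$ is a maximal tube of a core $Q$ of $P$, then $T$ is sealed in $P$.
\end{lemma}

\begin{proof}
Let $x\in P\setminus T$ have a neighbour $t\in T$. If $x\in Q$, then $x$ has infinitely many neighbours in $T$ by maximality. Otherwise $x$ was removed by some trimming, which by symmetry was along an increasing sequence. Then $x$ is below no point of $Q$. Moreover, that trimming left a set with no maximal element, and later trimmings of either kind preserve this property. So $Q$ has no maximal element.

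It follows that $T$ has no maximal element. Indeed, suppose that $u$ is one, and take $q\in Q$ with $q>u$, so that $q\notin T$. A neighbour $v\in T$ of $q$ satisfies neither $v\le u$ nor $v>u$, and so it is a neighbour of $u$. But $q$ has infinitely many neighbours in $T$, while $u$ has only finitely many.

Hence infinitely many points of $T$ lie above $t$. None of them is below $x$, because $t$ is not, and none is above $x$, because they lie in $Q$. So they are all neighbours of $x$.
\end{proof}

\section{Finding a maximal tube}

The last ingredient describes what happens when trimming never produces a tube.

\begin{lemma}\label{lem:staircase}
If no core of an FAC poset $P$ is a tube, then $P$ or $P^*$ contains a staircase.
\end{lemma}

\begin{proof}
Set $Q_0=P$. Given a core $Q_n$, choose $x_n\in Q_n$ with infinitely many neighbours in $Q_n$. By Fact~\ref{fact:ramsey}, there is an increasing or decreasing sequence $A_n\subseteq I(x_n)\cap Q_n$; trim $Q_n$ along it to obtain $Q_{n+1}$. By symmetry, we may assume that infinitely many of the $A_n$ are increasing. Keep only these indices, renumber them, and put $D_n=\down A_n$. Then $D_n$ contains $A_{n+1}$ and $x_{n+1}$, whereas $x_{n+1}\notin D_{n+1}$, so
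\[
D_0\supsetneq D_1\supsetneq D_2\supsetneq\dotsb.
\]

We claim that for every $n$ there is $m>n$ such that $A_m$ has an upper bound in $A_n$. Suppose that this fails for $n$, so that no point of $D_n$ is an upper bound for any $A_m$ with $m>n$. For $m=n,n+1,\dotsc$ in turn, choose $y_m\in A_m$ such that
\[
y_m\notin D_{m+1}\qquad\text{and}\qquad y_m\not\le y_i\quad\text{for all }n\le i<m.
\]
Each of these finitely many conditions holds for some term of $A_m$, because $D_m\ne D_{m+1}$ and $y_i\in D_n$. It then holds for all later terms, so the choice is possible. For $n\le i<m$ we also have $y_i\not\le y_m$, since $y_m\in D_{i+1}$ and $y_i\notin D_{i+1}$. Thus the $y_m$ form an infinite antichain, and this contradiction proves the claim.

We can therefore find $n_0<n_1<\dotsb$ such that each $A_{n_{k+1}}$ has an upper bound $u_k\in A_{n_k}$. The sets $S_k=\{a\in A_{n_k}:a>u_k\}$ form a staircase.
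\end{proof}

We are now ready to prove Theorem~\ref{thm:tube}.

\begin{proof}[Proof of Theorem~\ref{thm:tube}]
By Proposition~\ref{prop:obstacle}, $P$ contains an obstacle. We can choose an obstacle $B$ such that, for every $x\in B$, the set $I(x)\cap B$ contains no obstacle. Indeed, otherwise we could find obstacles $B_0\supseteq B_1\supseteq\dotsb$ and points $x_n\in B_n$ with $B_{n+1}\subseteq I(x_n)$, and the $x_n$ would form an infinite antichain. From now on we work in the poset $B$. As $B$ is convex, an interval $[a,b]$ with $a,b\in B$ is the same in $B$ as in $P$.

No core of $B$ has a maximal tube, since such a tube would be non-empty and, by Lemma~\ref{lem:core}, sealed in $B$. In particular, no core of $B$ is itself a tube. Applying Proposition~\ref{prop:obstacle} and Lemma~\ref{lem:staircase} to each core, we find that
\begin{itemize}
\item[(i)] every core of $B$ contains an obstacle, and
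\item[(ii)] every core of $B$ contains a staircase or a reversed staircase.
\end{itemize}
Recall that a convex set containing a copy of $\zeta$ contains a core. So (i), Fact~\ref{fact:convex} and the choice of $B$ show that
\begin{itemize}
\item[(iii)] for every $x\in B$, the set $I(x)\cap B$ contains no copy of $\zeta$.
\end{itemize}

\begin{claim}\label{claim:bounded}
No interval $[a,b]$ of $B$ contains a copy of $\zeta$.
\end{claim}

\begin{proof}
Otherwise $[a,b]$ contains a core, so by (ii) and symmetry we may assume that it contains a staircase $S_0>S_1>\dotsb$. Let $s_i=\min S_i$, and fix a path from $a$ to $b$ in the connected set $B$. The path is finite, so by Fact~\ref{fact:path} it contains a point $x$ such that $s_i\in I(x)$ for infinitely many $i$. Let $j$ be one such index. By Fact~\ref{fact:convex}, $I(x)$ contains $S_i$ for every $i>j$. It therefore contains $\{s_i:i>j+1\}\cup S_{j+1}$, which is a copy of $\zeta$, contrary to (iii).
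\end{proof}

As $B$ is a core of itself, (ii) gives a staircase $S_0>S_1>\dotsb$ in $B$, after reversing the order of $P$ if necessary. We show that the staircase $S=S_2\cup S_3\cup\dotsb$ is as required. If $a<b$ are in $S$ and $E\subseteq[a,b]$ is a decreasing sequence, then $E\cup S_1$ is a copy of $\zeta$ in $[a,\min S_0]$. This contradicts Claim~\ref{claim:bounded}, so $[a,b]$ is well-founded.
\end{proof}

It remains only to bring in the hypothesis of vacillation.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ be a countable vacillating FAC poset. By Proposition~\ref{prop:spine}, it is enough to show that $P$ has a maximal tube, so suppose that it has none. Vacillation is unaffected by reversing the order, so we may assume that $P$ contains a staircase $S_0>S_1>\dotsb$ as in Theorem~\ref{thm:tube}. Extend it to a maximal chain $M$ of $P$, put $s_i=\min S_i$, and define
\[
C_i=\{c\in M:s_{i+1}\le c<s_i\},\qquad C=\bigcup_{i\in\omega}C_i.
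\]
Each $C_i$ is infinite, as it contains $S_{i+1}$, and well-founded, as it lies in $[s_{i+1},s_i]$. Hence $C^*=\bigoplus_{i\in\omega}C_i^*$ is a sum of infinite co-well-founded chains.

Finally, $C$ is a convex subset of $M$. So a point which lies between two points of $C$ and is comparable with all of $C$ is comparable with all of $M$. It therefore belongs to $M$, and hence to $C$. Thus $C$ is saturated, which contradicts the vacillation of $P$.
\end{proof}

\section{Concluding remarks and open problems}

Theorem~\ref{thm:tube} and Proposition~\ref{prop:spine} show that every countable counterexample to Conjecture~\ref{conj:ak} contains, up to reversal, a staircase whose points bound only well-founded intervals. Excluding such staircases is a strictly weaker assumption than vacillation. For example, let $P=\bigoplus_{n\in\omega}(\omega\sqcup\omega^*)$, where $\sqcup$ denotes a disjoint union with no relations between the two sides. The copies of $\omega^*$ together form a maximal chain, so $P$ is not vacillating. However, $P$ contains no staircase. Also, any reversed staircase meets infinitely many summands, so two of its points enclose an increasing sequence.

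Our proof gives a maximal tube in every vacillating FAC poset, whatever its cardinality. In the uncountable case, though, a maximal tube need not contain a spine. In $\omega\sqcup\omega_1$, the copy of $\omega$ is a maximal tube, but every partition into antichains has uncountably many parts. So our argument leaves the following question of Hollom open.

\begin{question}[cf.\ \cite{Hol26b}, Question 9.3]
Does every uncountable vacillating FAC poset have a spine?
\end{question}

\begin{thebibliography}{9}

\bibitem{AB99}
\textsc{Abraham, U., and Bonnet, R.}
Hausdorff's theorem for posets that satisfy the finite antichain property.
\emph{Fundamenta Mathematicae 159} (1999), 51--69.

\bibitem{AK92}
\textsc{Aharoni, R., and Korman, V.}
Greene--Kleitman's theorem for infinite posets.
\emph{Order 9} (1992), 245--253.

\bibitem{Dil50}
\textsc{Dilworth, R. P.}
A decomposition theorem for partially ordered sets.
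\emph{Annals of Mathematics 51} (1950), 161--166.

\bibitem{DG02}
\textsc{Duffus, D., and Goddard, T.}
Some progress on the Aharoni--Korman conjecture.
\emph{Discrete Mathematics 250} (2002), 79--91.

\bibitem{Hol26a}
\textsc{Hollom, L.}
The Aharoni--Korman conjecture is false.
\emph{Israel Journal of Mathematics} (2026). arXiv:2411.16844.

\bibitem{Hol26b}
\textsc{Hollom, L.}
The structure of FAC posets and the Aharoni--Korman conjecture.
arXiv:2607.02500 (2026).

\bibitem{Mir71}
\textsc{Mirsky, L.}
A dual of Dilworth's decomposition theorem.
\emph{American Mathematical Monthly 78} (1971), 876--877.

\bibitem{PZ22}
\textsc{Pouzet, M., and Zaguia, I.}
Metric properties of incomparability graphs with an emphasis on paths.
\emph{Contributions to Discrete Mathematics 17} (2022), 109--141.

\bibitem{Zag24}
\textsc{Zaguia, I.}
Some progress on the Aharoni--Korman conjecture.
\emph{Discrete Mathematics 347}, 10 (2024).

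\end{thebibliography}

\end{document}
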